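# Higher-arity distality and the Shelah expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boxall and Kestner proved that a structure $M$ is distal if its Shelah expansion $M^{Sh}$ is. We determine for which $n$ this extends to Walker's notions of $n$-distality and strong $n$-distality. If $M$ is NIP, then $M$ and $M^{Sh}$ have the same distality rank. This rank is always $1$, $2$ or $\omega$, which answers a question of Walker. Strong $n$-distality descends from $M^{Sh}$ to $M$ for all NIP structures $M$ if and only if $n\le 2$. It descends for every $n$ once the elements of $M$ are named.

## 1. Introduction

Let $T$ be a complete, possibly many-sorted, $L$-theory with monster model $\mathcal U$. Write $T_A$ for $T$ with constants naming a small set $A$. For $M\models T$, the *Shelah expansion* $M^{Sh}$ has a predicate for every externally definable set of $M$.

Walker [W] introduced the following notions for $n\ge1$. The sequences $I,J,I_j$ are infinite and without endpoints.

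- $T$ is **$n$-distal** if a sequence $I_0+a_0+I_1+\dots+a_n+I_{n+1}$ is indiscernible whenever, for every $j$, it becomes indiscernible on omitting $a_j$.
- $T$ is **strongly $n$-distal** if $I+b+J$ is indiscernible over $D=D_1\cup\dots\cup D_n$ whenever $I+J$ is indiscernible over $D$ and $I+b+J$ is indiscernible over each $D_{\ne j}=\bigcup_{i\neq j}D_i$.

For $n=1$ both are Simon's distality [S1]. Each property implies the same property for larger $n$, and each passes from $T$ to $T_A$. By compactness, it suffices to consider sequences of finite tuples with $I,J,I_j$ of order type $\mathbb Q$. The least $n$ for which $T$ is $n$-distal is its *distality rank* $\mathrm{DR}(T)$. The least $n$ for which it is strongly $n$-distal is $\mathrm{SDR}(T)$. The rank is $\omega$ if there is no such $n$.

### Previous results

Boxall and Kestner [BK] proved that $T$ is distal if $\mathrm{Th}(M^{Sh})$ is. Their paper also contains the easier converse and a second proof due to Hrushovski and Pillay. I know of no earlier descent theorem for Shelah expansions with $n\geq2$.

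Walker [W] proved that $\mathrm{DR}(T_A)=\mathrm{DR}(T)$ for NIP $T$. He asked whether an NIP theory can be $n$-distal for some $n\geq3$ without being $2$-distal [W, Question 5.2]. He excluded superstable examples using work of Goode [G], and Tong [T1] recently excluded stable ones.

Chernikov and Westhead [CW] showed that the strong hierarchy does not collapse, even among superstable theories. Strongly $n$-distal NIP theories satisfy homogeneous hypergraph regularity lemmas [CW, T2].

### New results

**Theorem A.** *Let $T$ be NIP, let $M\models T$, and put $T^{Sh}=\mathrm{Th}(M^{Sh})$.*

1. *$\mathrm{DR}(T^{Sh})=\mathrm{DR}(T)$, and this rank is $1$, $2$ or $\omega$.*
2. *$\mathrm{SDR}(T^{Sh})=\mathrm{SDR}(T_M)=\min_A\mathrm{SDR}(T_A)$. In particular, this rank does not depend on $M$.*
3. *$T^{Sh}$ is strongly $2$-distal if and only if $T$ is.*

**Theorem B.** *For every $n\ge3$ there is an $\omega$-categorical NIP theory which is not strongly $n$-distal, although the Shelah expansion of each of its models is. Moreover, for every $k\geq1$ there is an $\omega$-categorical NIP theory $T$ with*
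$$\mathrm{SDR}(T)>3^k\qquad\text{and}\qquad \mathrm{SDR}(T^{Sh})\le 2^k+1 .$$

Distality implies NIP, so the rank-one case of A(1) is the Boxall–Kestner theorem. The second assertion of A(1) answers Walker's question for all NIP theories.

Suppose $\hat M$ is an expansion of $M$ and a reduct of $M^{Sh}$. Then $\hat M^{Sh}$ and $M^{Sh}$ have the same definable sets [BK, §2]. So A(1) and A(3) also hold with $\mathrm{Th}(\hat M)$ in place of $T^{Sh}$.

I do not know whether finiteness of $\mathrm{SDR}(T^{Sh})$ implies finiteness of $\mathrm{SDR}(T)$.

### Facts used

In §§2–4, $T$ is NIP. Besides Walker's equality $\mathrm{DR}(T_A)=\mathrm{DR}(T)$, we use the following facts.

**(F1)** $T^{Sh}$ has quantifier elimination and NIP [Sh2].

**(F2)** For each $L$-formula $\delta(\bar y,z)$ there is $k$ with the following property. For no parameter $d$ does an infinite indiscernible sequence contain increasing tuples $e_1<\dots<e_k$, each entirely before the next, on which the truth value of $\delta(\bar y,d)$ alternates [S2, Ch. 2].

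**(F3)** Let $(b_i)_{i\in\mathbb R}$ be indiscernible and let $\psi$ be a formula with parameters. There is a finite $E\subset\mathbb R$ such that the truth value of $\psi(b_{i_1},\dots,b_{i_m})$ depends only on the order type of $(i_1,\dots,i_m)$ over $E$ [S2, Ch. 3].

**(F4)** A formula forks over a model $C$ if and only if it divides over $C$ [CK]. A global type which does not fork over $C$ is $C$-invariant [S2, Ch. 5].

## 2. From the Shelah expansion to constants

Fix an $|M|^+$-saturated $N\succ M$. The next lemma is the Chernikov–Kaplan construction of strictly invariant types [CK], applied to coheirs.

**Lemma 2.1.** *Every $p(x)\in S(M)$, in any small tuple of variables, has a realisation $W$ such that $\mathrm{tp}(W/N)$ is finitely satisfiable in $M$ and, for all finite tuples $u,v$ from $W$,*
$$u\equiv_M v\ \Longrightarrow\ u\equiv_N v .$$

*Proof.* Let $c$ enumerate $N$ and let $W_0\models p$. With $\psi,\chi$ ranging over $L(M)$-formulas, consider
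$$p(x)\cup\{\neg\psi(x,c):\psi(M,c)=\emptyset\}\cup\{\neg\chi(x,c):\chi(W_0,y)\text{ forks over }M\}.$$
Suppose this set is inconsistent. Both families of formulas $\psi,\chi$ are closed under disjunction, so $p(x)\vdash\psi(x,c)\vee\chi(x,c)$ for one formula of each kind.

By (F4) there are $W_1,\dots,W_m\models p$ such that $\bigwedge_i\chi(W_i,y)$ is inconsistent. Moving them by an automorphism over $M$, we may assume that $\mathrm{tp}(W_1\dots W_m/N)$ is finitely satisfiable in $M$. Then $\neg\psi(W_i,c)$ holds for all $i$. Hence $\chi(W_i,c)$ holds for all $i$, a contradiction.

Let $W$ realise the displayed set. Then $\mathrm{tp}(W/N)$ is finitely satisfiable in $M$. Also $\mathrm{tp}(c/MW)$ does not fork over $M$, so it has a global $M$-invariant extension. This gives the required implication. ∎

**Proposition 2.2.** *$\mathrm{DR}(T^{Sh})=\mathrm{DR}(T_M)$ and $\mathrm{SDR}(T^{Sh})=\mathrm{SDR}(T_M)=\min_A \mathrm{SDR}(T_A)$.*

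*Proof.* By (F1), complete types of $T^{Sh}$ over $\emptyset$ are ultrafilters of externally definable sets. They therefore correspond bijectively to complete $L$-types over $N$ that are finitely satisfiable in $M$. The correspondence respects passage to subtuples.

A counterexample to (strong) $n$-distality is a tuple specified by equalities, and one inequality, between types of its finite subtuples. So $T^{Sh}$ has a counterexample exactly when $T_N$ has one whose type over $N$ is finitely satisfiable in $M$.

If $T_N$ has a counterexample, then so does $T_M$. Conversely, apply Lemma 2.1 to the type of a counterexample in $T_M$. The equalities of types persist over $N$ by the lemma, and the inequality persists because $M\subseteq N$. Thus $T^{Sh}$ and $T_M$ have the same ranks.

Finally, let $A$ be small and let $W$ be a counterexample in $T_M$. Move $W$ over $M$ so that $\mathrm{tp}(A/MW)$ is finitely satisfiable in $M$. Then $W$ is a counterexample in $T_{MA}$. Hence $\mathrm{SDR}(T_M)\le\mathrm{SDR}(T_{MA})\le\mathrm{SDR}(T_A)$. ∎

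This proves A(2). With Walker's equality $\mathrm{DR}(T_M)=\mathrm{DR}(T)$, it also proves the first assertion of A(1).

## 3. The distality rank is $1$, $2$ or $\omega$

We glue many copies of a counterexample along one of its points, as Tong does with forking cycles in simple theories [T1]. In place of the symmetry of forking, we use invariant types with prescribed restrictions and a careful choice of cuts.

Let $K=(b_i)_{i\in\mathbb Q}$ be indiscernible and let $\bar t$ be a finite tuple of distinct irrationals. Define $\lambda_{\bar t}$ to be the set of $L(\mathcal U)$-formulas satisfied by $b_{\bar i}$ for all rational $\bar i$ sufficiently close to $\bar t$ from below, coordinatewise. By (F3), applied to an extension of $K$ indexed by $\mathbb R$, this is a complete global type. It is $K$-invariant.

Say that $\bar a$ *inserts at $\bar t$ over $c$* if adding each $a_l$ to $K$ at position $t_l$ gives a $c$-indiscernible sequence. The definition of $\lambda_{\bar t}$ gives two properties.

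**(L1)** If $K$ is $c$-indiscernible, then $\bar a$ inserts at $\bar t$ over $c$ if and only if $\bar a\models\lambda_{\bar t}|Kc$.

**(L2)** Suppose $B\supseteq K$ and $\bar s,\bar t$ are disjoint. If $\bar a\models\lambda_{\bar s}|B$ and $\bar a'\models\lambda_{\bar t}|B\bar a$, then $\bar a\bar a'\models\lambda_{\bar s\bar t}|B$.

The consistency step in the next proof is the base change argument of Simon [S1] and Walker [W]. The last step comes from [CK].

**Lemma 3.1.** *Let $K$ be $c$-indiscernible, let $C\supseteq Kc$ be a small model, and let $t_1<\dots<t_n$ be irrational. Suppose $p(x_1,\dots,x_n)\in S(Kc)$ restricts to $\lambda_{t_S}|Kc$ on $x_S$ for every nonempty $S\subsetneq[n]$. Then $p$ has a global $C$-invariant extension which restricts to $\lambda_{t_S}$ on each such $x_S$.*

*Proof.* Put $\Sigma=p\cup\bigcup_S\lambda_{t_S}(x_S)$. Suppose $\Sigma$ is inconsistent. Then $\theta\vdash\bigvee_S\neg\psi_S$ for some $\theta\in p$ and $\psi_S\in\lambda_{t_S}$.

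Choose a finite $F\subset\mathbb Q$ such that $\theta$ is over $b_Fc$. Choose disjoint intervals $U_l=(u_l,t_l)$ missing $F$, such that each $\psi_S$ holds on all tuples with rational indices in $\prod_{l\in S}U_l$. Fix rationals $i_l^0<i_l^1<\cdots$ in $U_l$, and irrationals $t_l^q\in(i_l^q,i_l^{q+1})$.

We build $c$-indiscernible sequences $K=K^0\subseteq K^1\subseteq\cdots$. At stage $q$ we add terms at some of the positions $t^q_1,\dots,t^q_n$. Given $K^q$, take an order isomorphism from $\mathbb Q$ to its index set which fixes $F$ and sends each cut $t_l$ to $t_l^q$. By indiscernibility, it is induced by an automorphism over $b_Fc$.

This automorphism sends a realisation of $p$ to a tuple $\bar a^q$ which satisfies $\theta$ and whose proper subtuples insert into $K^q$ over $c$. Choose $S_q$ with $\neg\psi_{S_q}(a^q_{S_q})$, and insert $a^q_{S_q}$ to obtain $K^{q+1}$.

Some $S$ equals $S_q$ for infinitely many $q$. For these $q$ in increasing order, list $(b_{i_l^q})_{l\in S}$ followed by $a^q_S$. This is an indiscernible sequence on which $\psi_S$ alternates, contradicting NIP.

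So $\Sigma$ is consistent. It is also $C$-invariant, so no finite conjunction from $\Sigma$ divides over $C$. By (F4), $\Sigma$ does not fork over $C$ and extends to a global $C$-invariant type. ∎

**Theorem 3.2.** *If $n\geq2$ and $T$ is not $n$-distal, then $T$ is not $(2n-1)$-distal.*

Since $2n-1>n$, iterating this shows that $\mathrm{DR}(T)>2$ implies $\mathrm{DR}(T)=\omega$. That completes A(1).

*Proof.* Take a counterexample $I_0+a_0+I_1+\dots+a_n+I_{n+1}$ with each $I_j$ of order type $\mathbb Q$. Put
$$c=I_0a_0,\qquad K=I_1+\dots+I_{n+1}=(b_i)_{i\in\mathbb Q},\qquad \bar a=(a_1,\dots,a_n).$$
Then $K$ is $c$-indiscernible. The tuple $\bar a$ inserts over $\emptyset$, and its proper subtuples insert over $c$. But $\bar a$ does not insert over $c$, since otherwise the original sequence would be indiscernible. So some $\varphi\in L(c)$ holds on all increasing tuples of $K$ and fails on an increasing tuple $e$ of $K\cup\bar a$.

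Order automorphisms of $\mathbb Q$ act on types over $Kc$. A *block type at $\bar t$* is an image of $\mathrm{tp}(\bar a/Kc)$ under one which sends the cuts of $\bar a$ to $\bar t$. A block type at $\bar t$ satisfies the hypothesis of Lemma 3.1, and its restriction to $K$ is $\lambda_{\bar t}|K$.

Let $k$ be given by (F2) for $\varphi$. For $j\in[k]$, choose a block type $p_j$ at some $\bar t^j$ so that $\bar t^j$ and all indices of the corresponding copy of $e$ lie in $(2j,2j+1)$. Put $V=[k]\times[n]$, and index the cuts and variables of the $p_j$ by $V$. Call $S\subseteq V$ *thin* if it contains at most one whole block $\{j\}\times[n]$.

**Claim.** *There are $\bar a^j\models p_j$, for $j\in[k]$, such that $a_S$ inserts at $t_S$ over $\emptyset$ for every thin $S$.*

The claim suffices. The whole tuple $a_V$ does not insert, since otherwise $\varphi$ would alternate between the $k$ copies of $e$ and tuples of $K$ lying between them. Take $S$ minimal such that $a_S$ does not insert. Then $S$ is not thin, so $|S|\ge2n$. By minimality, $a_S$ gives a counterexample to $(|S|-1)$-distality.

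*Proof of the claim.* By compactness and (L1), it suffices to satisfy given formulas $\theta_j\in p_j$, for $j\in[k]$, and $\psi_S\in\lambda_{t_S}|K$, for thin $S$. Let $F\subset\mathbb Q$ be a finite set containing the indices of their parameters from $K$. Choose disjoint intervals $O_v=(u_v,t_v)$, for $v\in V$, missing $F$ and such that
$$\models\psi_S\big((b_{i_v})_{v\in S}\big)\quad\text{whenever } i_v\in O_v\cap\mathbb Q\text{ for all }v\in S. \tag{1}$$

Fix a small model $C\supseteq Kc$. By compactness, extend $K$ to $(b_i)_{i\in\mathbb R}$ so that $b_{\bar s}\models\lambda_{\bar s}|C$ for every tuple $\bar s$ of distinct irrationals. This sequence is indiscernible by (L1).

For $j=k,k-1,\dots,1$, in that order, choose $\bar s^j$, $P_j$, $\bar d^j$ and a finite set $E_j\subset\mathbb R$ as follows.

- For each $v$ in block $j$, choose an irrational $s_v\in O_v$ outside $E_{j+1}\cup\dots\cup E_k$. These form $\bar s^j$.
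- An order automorphism fixing $F$ sends $\bar t^j$ to $\bar s^j$, so some block type at $\bar s^j$ contains $\theta_j$. Let $P_j$ be its extension from Lemma 3.1.
- Let $\bar d^j\models P_j|Cb_{\mathbb R}$. Choose $E_j$ as in (F3) for all the formulas obtained from the $\psi_S$ by substituting $\bar d^j$ for the variables of block $j$.

Now, in increasing order of $j$, choose $\bar a^j\models P_j|C\bar a^1\dots\bar a^{j-1}$. These tuples satisfy the $\theta_j$.

Let $S$ be thin, and choose $j$ so that $S$ contains no whole block other than possibly block $j$. Write $\psi_S(x_-,x_*,x_+)$, separating the variables in blocks before $j$, equal to $j$, and after $j$. Use the same subscripts for other tuples. The restrictions of the $P_l$ to proper subsets of their variables are limit types, so (L2) gives
$$a_-\models\lambda_{s_-}|C,\qquad a_+\models\lambda_{s_+}|C\bar a^1\dots\bar a^j. \tag{2}$$

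Fix rational indices $i_+$ in the corresponding intervals $O_v$. Since $P_j|K=\lambda_{\bar s^j}|K$, (1) gives $\psi_S(b_{i_-},d^j_*,b_{i_+})$ for all rational $i_-$ in the corresponding intervals. Since $s_-$ avoids $E_j$, it follows that $\psi_S(b_{s_-},d^j_*,b_{i_+})$ holds.

By (2), $a_-\equiv_C b_{s_-}$. The $C$-invariance of $P_j$ therefore gives $\psi_S(a_-,a_*,b_{i_+})$. This holds for every choice of $i_+$, so the second part of (2) gives $\psi_S(a_-,a_*,a_+)$. ∎

## 4. Strong $2$-distality

By Proposition 2.2, A(3) follows from the next theorem.

**Theorem 4.1.** *If $T$ is NIP and $T_A$ is strongly $2$-distal for some small $A$, then $T$ is strongly $2$-distal.*

In this section $I$ has order type $\mathbb Q$. A *Dedekind cut* has a nonempty lower part with no last element and a nonempty upper part with no first element. An *enlargement* of $I$ is a sequence of order type $\mathbb Q$ containing $I$ as a cofinal and coinitial subsequence. We compare types of indiscernible sequences of order type $\mathbb Q$ by means of any order isomorphism.

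The first lemma is a maximal alternation argument of the kind used in [Sh1] and [BK].

**Lemma 4.2.** *Let $K$ be a $B$-indiscernible enlargement of $I$. Let $\delta$ be a formula, with arbitrary parameters, which holds on all increasing tuples of $I$. There are a $B$-indiscernible enlargement $K^+\supseteq K$ of $I$ and terms $u<v$ of $I$ with this property: in every $B$-indiscernible extension of $K^+$, all increasing tuples strictly between $u$ and $v$ satisfy $\delta$.*

*Proof.* Fix $u_0<u_1<\cdots$ in $I$. If the lemma fails, we can build an increasing chain of $B$-indiscernible enlargements whose $q$th member has a tuple failing $\delta$ between $u_{2q}$ and $u_{2q+1}$. At each step we add the finitely many terms needed, and then countably many more to restore density. Between $u_{2q+1}$ and $u_{2q+2}$ there is a tuple of $I$ satisfying $\delta$. The union of the chain contradicts (F2). ∎

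**Lemma 4.3.** *Let $B\subseteq C$. Suppose $I$ is $C$-indiscernible and $K$ is a $BZ$-indiscernible enlargement of $I$. Then there is $Z'\equiv_{BK}Z$ such that $I$ is $CZ'$-indiscernible.*

*Proof.* After applying an automorphism over $B$, it suffices to find $C'K'\equiv_B CK$ such that $K'\equiv_{BZ}K$ and the copy $I'\subseteq K'$ of $I$ is $C'Z$-indiscernible.

By compactness, we need only satisfy finite parts of the last two conditions. Fix a finite increasing tuple $K_0$ from $K$, a formula $\delta\in\mathrm{tp}(K_0/BZ)$, and a finite set $\Delta$ of formulas involving finitely many coordinates of $C'Z$. Put $I_0=K_0\cap I$. We need the copy of $K_0$ to satisfy $\delta$ and the copy of $I_0$ to be $\Delta$-indiscernible.

Apply Lemma 4.2 to $\delta$, obtaining $K^+,u,v$. Since $K^+\equiv_B I$, there is $C'$ with $C'K^+\equiv_B CI$. By Ramsey's theorem, choose an increasing tuple $I_0'$ of $K^+$ between $u$ and $v$ which has the length of $I_0$ and is $\Delta$-indiscernible over $C'Z$.

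Choose $u_0<v_0$ in $I$ with $K_0$ strictly between them. Take an order isomorphism $I\to K^+$ sending $u_0,I_0,v_0$ to $u,I_0',v$. Together with $C\mapsto C'$, it extends to an automorphism $\sigma$ over $B$. Then $K'=\sigma(K)$ is a $B$-indiscernible extension of $K^+$, and $\sigma(K_0)$ lies between $u$ and $v$. So $\delta(\sigma(K_0))$ holds, as required. ∎

*Proof of Theorem 4.1.* Suppose $T$ is not strongly $2$-distal.

**Step 1: a convenient counterexample.** Group the terms of a counterexample into tuples, as in [BK, §2], and apply compactness. We obtain $I$, a tuple $b$ at a Dedekind cut of $I$, tuples $X,Y$, and a formula $\varphi$ such that:

- $I$ is $XY$-indiscernible;
- $I\cup b$ is indiscernible over $X$ and over $Y$;
- $\varphi(y,X,Y)$ holds on every term of $I$ and fails on $b$.

By Ramsey's theorem and compactness, there is a conjugate $Z$ of $A$ such that $I\cup b$ is $XZ$-indiscernible. Lemma 4.3, with $B=X$ and $C=XY$, lets us choose it so that $I$ is $XYZ$-indiscernible. Replace $X$ by $XZ$, and then do the same for $Y$. Now each of $X,Y$ contains a distinguished conjugate of $A$.

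Strong $2$-distality of $T_A$ gives the following rule, for any sequence $I'$ of order type $\mathbb Q$ and any $b'$ at a Dedekind cut of it.

**(R)** Suppose $I'$ is $Z_1Z_2Z_3$-indiscernible and $Z_2$ contains a conjugate of $A$. If $I'\cup b'$ is indiscernible over $Z_1Z_2$ and over $Z_2Z_3$, then it is indiscernible over $Z_1Z_2Z_3$.

**Step 2: a uniform consequence.** The following conditions on $(I',b',X',Y',z,w)$ are jointly inconsistent.

(i) We have $z\equiv w\equiv A$, the sequence $I'$ is $X'Y'zw$-indiscernible, and $\varphi(y,X',Y')$ holds on $I'$ and fails on $b'$.

(ii) The sequence $I'\cup b'$ is indiscernible over each of $X'z$, $zw$ and $wY'$.

Indeed, applying (R) with middle set $z$, and then with middle set $w$, makes $I'\cup b'$ indiscernible over $X'zwY'$. This contradicts (i).

By compactness, the inconsistency uses only a finite set $\Delta$ of formulas in (ii), and finitely many coordinates of the parameter tuples. From now on, *$\Delta$-indiscernibility* refers to these formulas and coordinates, with the same coordinates used for $z$ and $w$. Over given parameter tuples it is expressed by a single formula holding on all increasing tuples of a fixed length.

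**Step 3: a chain of counterexamples.** Fix $k$. We construct tuples $X_0,\dots,X_k$, enlargements $I=K_0\subseteq\dots\subseteq K_k$, and terms $b_j\in K_j$ for $1\le j\le k$. The $b_j$ will lie at distinct Dedekind cuts of $I$. Write $A_j$ for the distinguished conjugate of $A$ in $X_j$. We require the following, with (c)–(e) applying for $j\geq1$.

(a) $I$ is indiscernible over $X_0\dots X_j$.

(b) $X_jK_j\equiv XI$ for even $j$, and $X_jK_j\equiv YI$ for odd $j$.

(c) $K_{j-1}$ is indiscernible over $X_{j-1}X_j$.

(d) For odd $j$, the formula $\varphi(y,X_{j-1},X_j)$ holds on $I$ and fails on $b_j$. For even $j$, the same is true of $\varphi(y,X_j,X_{j-1})$.

(e) For some open interval $I_j$ of $I$ around the cut of $b_j$, the sequence $I_j\cup b_j$ is $\Delta$-indiscernible over $A_0X_{j-1}$.

Start with $X_0=X$. We describe stage $j$ for odd $j$; for even $j$, exchange the roles of $X$ and $Y$.

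Apply Lemma 4.2 to $K_{j-1}$, with $B=X_{j-1}$ and with $\delta$ expressing $\Delta$-indiscernibility over $A_0X_{j-1}$. This formula holds on $I$ by (a). We obtain $K^+,u,v$.

By (b), there is $X_j$ with $X_{j-1}X_jK^+\equiv XYI$. This gives (c). By Lemma 4.3, with $B=X_{j-1}$ and $C=X_0\dots X_{j-1}$, we can choose $X_j$ so that (a) also holds.

Since $K^+$ is countable, some Dedekind cut of $I$ between $u$ and $v$ contains no term of $K^+$. It differs from the cuts of the earlier $b_l$, and it determines a Dedekind cut of $K^+$. Take an order isomorphism $I\to K^+$ sending the cut of $b$ to this cut. Extend it to an automorphism sending $XY$ to $X_{j-1}X_j$.

Let $b_j$ be the image of $b$, and put $K_j=K^+\cup b_j$. Then (d) holds, and $K_j$ is indiscernible over $X_j$ and over $X_{j-1}$. The first of these gives (b). The second gives (e), by the choice of $K^+$.

**Step 4: the contradiction.** For $l>j$, condition (c) shows that $I\cup b_j$ is indiscernible over $X_{l-1}X_l$. By (a), (b) and repeated use of (R), it is indiscernible over $X_j\dots X_k$. In particular, it is indiscernible over $X_jA_k$.

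Shrink the intervals $I_j$ so that they are pairwise separated by intervals of $I$. Apply Step 2 to $I_j\cup b_j$, taking
$$(X',Y',z,w)=\begin{cases}(X_{j-1},X_j,A_0,A_k)& j\text{ odd},\\ (X_j,X_{j-1},A_k,A_0)& j\text{ even}.\end{cases}$$
Condition (i) holds, and the sequence is $\Delta$-indiscernible over $A_0X_{j-1}$ and over $X_jA_k$. So it is not $\Delta$-indiscernible over $A_0A_k$.

Thus the formula expressing $\Delta$-indiscernibility over $A_0A_k$ fails in each of $k$ separated intervals of the indiscernible sequence $K_k$. By (a), it holds on tuples of $I$ between these intervals. The underlying $L$-formula does not depend on $k$, so for large $k$ this contradicts (F2). ∎

This completes the proof of Theorem A.

## 5. Counterexamples for every $n\ge3$

The examples use one observation. A branch point of an unrooted tree is specified by three leaves, but two suffice once a root is named. We iterate this through several sorts, in the spirit of Goode's labelled pseudoplanes [G].

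### 5.1. A criterion for strong distality

Write $\langle A\rangle$ for the substructure generated by $A$.

**Lemma 5.1.** *Suppose $T$ has quantifier elimination in a language whose function and relation symbols have arity at most $2$. Let $r\geq1$, and suppose that for every $A\subseteq\mathcal U$:*

1. *$\langle AC\rangle\setminus\langle A\rangle$ is finite for every finite $C$;*
2. *every element of $\langle A\rangle$ lies in $\langle A_0\rangle$ for some $A_0\subseteq A$ with $|A_0|\le r$.*

*Then $T$ is strongly $(r+1)$-distal.*

*Proof.* Let $K=(b_i)_{i\in\mathbb Q}$, $I=(b_i)_{i\neq0}$ and $D=D_1\cup\dots\cup D_{r+1}$. Suppose $I$ is $D$-indiscernible and $K$ is indiscernible over each $D_{\ne j}$.

We evaluate terms on increasing tuples of $K$. Dummy variables may be added in any position, since $\mathbb Q$ is dense without endpoints. Call a term with parameters *good* if, after adding dummy variables, it agrees on all increasing tuples with either

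(α) a single element $e$ over which $K$ is indiscernible, or

(β) a term without parameters.

First observe that if $K$ is indiscernible over a finite set $C$, then every term $t$ over $C$ is good. If one value of $t$ lies in $\langle K\rangle$, indiscernibility gives (β). Otherwise $t$ has finitely many values, by hypothesis 1. So it agrees on two tuples, one entirely before the other. By indiscernibility it agrees on all such pairs, and hence it has a constant value $e$. This value can be computed from $C$ and a tuple arbitrarily far to the right, so $K$ is $e$-indiscernible.

We show by induction that every term over $D$ is good. Variables and constants of the language satisfy (β). Each parameter lies in some $D_{\ne j}$, so it satisfies (α). Consider $t=g(t_1,t_2)$ with $t_1,t_2$ good; unary symbols are treated in the same way.

If one of $t_1,t_2$ satisfies (β), then $t$ agrees with a term having at most one parameter, over which $K$ is indiscernible. So $t$ is good by the observation.

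Otherwise $t$ has a constant value $e$. Take an increasing tuple $\bar b$ from $I$. By hypothesis 2, $e=t'(\bar b)$ for a term $t'$ over some $D_{\ne j}$. Since $I$ is $D$-indiscernible, $t'=t=e$ on all increasing tuples of $I$, including those arbitrarily far to the right. Since $K$ is $D_{\ne j}$-indiscernible, it is $e$-indiscernible. So $t$ satisfies (α).

Finally, an atomic formula over $D$ involves at most two terms. Either they all satisfy (α), or the formula agrees on $K$ with one having at most one parameter, over which $K$ is indiscernible. In both cases its truth value is constant on increasing tuples. By quantifier elimination, $K$ is $D$-indiscernible. ∎

### 5.2. The theories

Regard a finite graph-theoretic tree, possibly empty, as a structure with the median function: $m(x,y,z)$ is the vertex common to the three paths joining $x,y,z$. A subset closed under $m$ is again a tree. Two of its points are adjacent if no other point of the subset lies between them.

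For $k\ge1$, let $\mathcal C_k$ be the class of the following finite structures.

- The sorts are $V_\eta$, for $\eta\in\{0,1,2\}^{<k}$, and a set of labels $\Lambda$. Each sort has a constant $\bot$, meaning "undefined".
- Each $V_\eta\setminus\{\bot\}$ is a tree with its median function.
- There are functions $f:V_{\eta i}\to V_\eta$ and $f:V_\emptyset\to\Lambda$.
- Every function returns $\bot$ if an argument is $\bot$. The functions $f$ are otherwise arbitrary.

Let $\mathcal C_*$ be the class of the following finite structures.

- The sorts are a tree $V$, a linear order $\Gamma$ with named least element $0$, and a set $\Lambda$.
- There is a function $\rho:V^2\to\Gamma$. It is obtained by giving each edge a weight in $\Gamma$ and letting $\rho(x,y)$ be the largest weight on the path from $x$ to $y$, with $\rho(x,x)=0$.
- There is an arbitrary function $f:\Gamma\to\Lambda$.

**Lemma 5.2.** *These are Fraïssé classes. The theories $T_k$ and $T_*$ of their limits are $\omega$-categorical and NIP, have quantifier elimination, and satisfy hypothesis 1 of Lemma 5.1.*

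*Proof.* The classes are closed under substructures. Let $A$ be a nonempty median-closed subset of a tree and let $p$ be another vertex. Let $p'$ be the vertex nearest to $p$ in the subtree spanned by $A$. Then $A\cup\{p'\}$ and $A\cup\{p',p\}$ are median-closed. The first step, if proper, subdivides an edge. The second, if proper, attaches a leaf. This has two consequences.

First, every extension within one of the classes is a chain of one-point extensions. To see this, add elements of the target sorts of $f$ and $\rho$ before elements of their source sorts.

Second, adjoining one element to a substructure generates a bounded number of new elements. In $\mathcal C_k$, a vertex generates at most two new vertices in its own sort, and each has one image in the next sort. In $\mathcal C_*$, a vertex generates at most two vertices, three weights and three labels.

For amalgamation it suffices, by induction, to amalgamate one-point extensions $A\cup\{p\}$ and $A\cup\{q\}$ on the set $A\cup\{p,q\}$. This is immediate unless $p,q$ are vertices of the same tree sort. If that tree is empty in $A$, join them by an edge, of weight $0$ in $\mathcal C_*$. Otherwise perform both operations on the tree. A choice arises only when both points subdivide the same edge $xy$. In $\mathcal C_k$ either order works.

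In $\mathcal C_*$, put
$$\alpha=\rho(x,p),\quad\beta=\rho(p,y),\quad\alpha'=\rho(x,q),\quad\beta'=\rho(q,y).$$
Since $\max(\alpha,\beta)=\max(\alpha',\beta')$, we may assume $\alpha\le\alpha'$ and $\beta\ge\beta'$, after exchanging $p$ and $q$ if necessary. Use the path $x,p,q,y$ with weights $\alpha,\varepsilon,\beta'$, where $\varepsilon=\min(\alpha',\beta)$. Then $\max(\alpha,\varepsilon)=\alpha'$ and $\max(\varepsilon,\beta')=\beta$, as required.

Joint embedding is amalgamation over the substructure generated by the constants. The languages are finite and the classes are uniformly locally finite. So the limits are $\omega$-categorical and have quantifier elimination. The uniform bound on new elements passes to infinite sets, which gives hypothesis 1.

A finite structure has polynomially many one-point extensions, in terms of its size. By the bound on new elements and quantifier elimination, there are polynomially many $1$-types over a finite set. The same then holds for $l$-types, for each fixed $l$. This implies NIP. ∎

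### 5.3. Before and after naming roots

**Lemma 5.3.** *$T_k$ is not strongly $3^k$-distal, and $T_*$ is not strongly $4$-distal.*

*Proof.* It suffices to find elements $d_1,\dots,d_s$ and a label $b\in\langle \bar d\rangle$ with $b\notin\langle d_{\ne j}\rangle$ for every $j$. Indeed, no function takes arguments in $\Lambda$. By quantifier elimination, any sequence of distinct labels outside $\langle D\rangle$ is therefore $D$-indiscernible. Taking $I+J$ to consist of distinct labels outside $\langle\bar d\rangle$ makes $I+b+J$ a counterexample to strong $s$-distality.

For $T_k$, consider the following finite structure. The tree in $V_\eta$ has a centre $c_\eta$ and three leaves $v_{\eta0},v_{\eta1},v_{\eta2}$. Put $\Lambda=\{\bot,b\}$. Let $f(c_{\eta i})=v_{\eta i}$ and $f(c_\emptyset)=b$, and let $f$ send all leaves to $\bot$.

The $3^k$ leaves $v_\nu$ with $|\nu|=k$ generate $b$. For any such $\nu$, delete $b$, the leaves $v_{\nu|l}$ for $1\le l\le k$, and the centres $c_{\nu|l}$ for $0\le l<k$. What remains is a substructure containing the other $3^k-1$ generators.

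For $T_*$, take the tree with edges $d_1p,\ d_2p,\ pq,\ qd_3,\ qd_4$. Let $\Gamma=\{0<1<2\}$. Give $pq$ weight $1$ and the other edges weight $2$, and let $f$ be injective. The four leaves generate $b=f(\rho(p,q))=f(1)$. Any three generate only one of $p,q$, and only the weights $0$ and $2$. ∎

**Lemma 5.4.** *After naming one vertex in each tree sort, $T_k$ is strongly $(2^k+1)$-distal and $T_*$ is strongly $4$-distal.*

*Proof.* Let $o$ be the named vertex of a tree sort, and put $x\wedge y=m(o,x,y)$. This is the meet in the tree rooted at $o$. For vertices $x,y,z$, the median is the largest of $x\wedge y$, $y\wedge z$ and $x\wedge z$. We may therefore replace $m$ by $\wedge$ without changing generated substructures or losing quantifier elimination. All symbols now have arity at most $2$, and hypothesis 1 of Lemma 5.1 still holds. It remains to compute $r$.

The subtree generated by a set $X$ of vertices consists of the meets $x\wedge y$ with $x,y\in X\cup\{o\}$. In $T_k$, downward induction on $|\eta|$ shows that each element of $\langle A\rangle\cap V_\eta$ is generated by at most $2^{k-|\eta|}$ elements of $A$. Each label is then generated by at most $2^k$ elements. So $r=2^k$ works.

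In $T_*$, each vertex of $\langle A\rangle$ is generated by at most two elements of $A$. Let $p=x\wedge y$ and $q=z\wedge w$, with $x,y,z,w\in A\cup\{o\}$. Then
$$\rho(p,q)=\max\{\rho(p,p\wedge q),\ \rho(q,p\wedge q)\}.$$
Since $p\wedge q$ is one of $p\wedge z$ and $p\wedge w$, the first entry is generated by three of $x,y,z,w$. By symmetry, so is the second. Hence each weight, and each label, is generated by at most three elements of $A$. So $r=3$ works. ∎

*Proof of Theorem B.* By A(2) and Lemma 5.4, the Shelah expansion of every model of $T_k$ is strongly $(2^k+1)$-distal. By Lemma 5.3, $\mathrm{SDR}(T_k)>3^k$. So $T_k$ is a counterexample for every $n$ with $2^k<n\le3^k$. These ranges cover $n=3$ and every $n\ge5$. In the same way, $T_*$ is a counterexample for $n=4$. ∎
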